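\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\QED}{\textbf{Q.E.D.}\medskip}

\begin{document}

\title{Optimal mean field error for many-particle interactions of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the error of the generalized Hartree equation for $N$ particles that start in a product state and have bounded interactions among up to $M$ particles. For $M\le N/2$, the trace norm error of the $k$-particle density matrix is at most $C(k+\sqrt{kM})(e^{\kappa t}-1)/N$. Here $C$ is universal, and $\kappa$ is at most $\sqrt8$ times the interaction strength per particle, for every $M$ and in every dimension. A three-level example attains the prefactor and the exponent simultaneously. For larger $M$, the approximation holds for all interactions of bounded strength exactly when $N-M\to\infty$. The previous bound, due to Gokler, has a factor $M^3$, a dimension-dependent constant and an exponent that grows with the order of the interaction.
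\end{abstract}

\section{Introduction}

Take $N$ identical particles with a separable one-particle Hilbert space $\cH$, of finite or infinite dimension. Let $h$ be self-adjoint on $\cH$. For $2\le m\le M$, let $W^{(m)}$ be a bounded self-adjoint operator on $\cH^{\otimes m}$ that commutes with permutations, and write $W^{(m)}_S$ for its action on the particles in a set $S$. The Hamiltonian is
\begin{equation}\label{H}
H_N=\sum_{j=1}^N h_j+\sum_{m=2}^M\binom{N-1}{m-1}^{-1}\sum_{|S|=m}W^{(m)}_S .
\end{equation}
Each particle belongs to $\binom{N-1}{m-1}$ sets of size $m$, so $v_m=\|W^{(m)}\|$ is the strength of the $m$-particle interaction per particle.

The initial state is $\gamma(0)^{\otimes N}$, where $\gamma(0)$ is any density matrix. Bosons correspond to pure $\gamma(0)$. Let $\gamma_N^{(k)}(t)$ be the reduced density matrix of $k$ particles at time $t\ge0$. We compare it with the solution of the generalized Hartree equation
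\begin{equation}\label{Hartree}
i\dot\gamma=[h,\gamma]+\sum_{m=2}^M\tr_{[2,m]}[W^{(m)},\gamma^{\otimes m}],
\end{equation}
where $\tr_{[2,m]}$ traces out particles $2,\dots,m$. The error is
\[
\Delta_k(t)=\tr\big|\gamma_N^{(k)}(t)-\gamma(t)^{\otimes k}\big| .
\]

For $M=2$, convergence goes back to \cite{Hepp,Spohn}, and rates were obtained in \cite{RS,ES,Pickl,KP,CLS,MPP}. Erd\H os and Schlein \cite{ES} bound $\Delta_1$ by a potential-dependent multiple of $(e^{8v_2t}-1)/N$. For bounded pair interactions, errors of order $C^k/N$ and $k^2/N$ were proved in \cite{AFP} and \cite{PPS}. Mixed states are also treated in \cite{Ana,LW}. Three-particle interactions appear in \cite{CP,Lee}, and interactions of any fixed order in \cite{AN,Xie}. The only bound we know that tracks the dependence on $M$ is that of Gokler \cite{Gokler}, recalled in \eqref{old} below. We determine this dependence.

\head{Theorem 1.} \emph{There is a universal constant $C$ such that, for $2\le M\le N/2$, $1\le k\le N$ and $t\ge0$,}
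\begin{equation}\label{main}
\Delta_k(t)\le\frac{3k+\sqrt k\,\Lambda}{N}\,\min\big\{e^{8vt}-1,\ C(e^{\kappa t}-1)\big\},
\end{equation}
\emph{where}
\[
v=\sum_{m=2}^M v_m>0,\qquad \Lambda=\frac1v\sum_{m=2}^M\sqrt m\,v_m,\qquad
\kappa=\sum_{m=2}^M\kappa_mv_m,\qquad \kappa_m=\sqrt{8(1-1/m)} .
\]

Note that $\Lambda\le\sqrt M$ and $2v\le\kappa\le\sqrt8\,v$. If an infinite sequence of interactions is cut off at $M=\lfloor N/2\rfloor$, the rate is $1/N$ as soon as $\sum\sqrt m\,v_m<\infty$. For $M=2$ the exponent is $2v_2$.

\head{Theorem 2.} \emph{For any $v_2,\dots,v_M\ge0$, not all zero, there are interactions on $\cH=\mathbb C^3$ with these norms and a pure initial state such that, for all fixed $k$ and $t$,}
\[
\liminf_{N\to\infty}N\Delta_k(t)\ge\frac{3k+\sqrt k\,\Lambda}{7}\,(\sinh\kappa t-\kappa t).
\]

So for $\kappa t\ge1$ the coefficient of $1/N$ in \eqref{main} is optimal up to a universal factor, for every choice of the strengths $v_m$. The last theorem shows how large $M$ can be.

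\head{Theorem 3.} \emph{If $M<N$, then $\Delta_k(t)\le2\sqrt{k/(N-M)}\,\sinh4vt$. Conversely, fix $v>0$ and an integer $s\ge0$. There are $(N-s)$-particle interactions of norm $v$ on $\cH=\mathbb C^2$ for which $\lim_{N\to\infty}\Delta_k(1/v)\ge\frac12\sqrt{k/(k+s)}$ for each $k$.}

\medskip
In \cite{Gokler} the couplings are written as $N^{1-m}V^{(m)}_S$, and the stated one-particle error is
\begin{equation}\label{old}
\frac{M^3\lambda_V}{N}\Big(e^{4t\sum_m m\|V^{(m)}\|}-1\Big).
\end{equation}
The constant $\lambda_V\ge2$ contains the $\ell^1$ norm of the coefficients of $V^{(m)}$ in product bases, which can grow with $\dim\cH$. With these couplings, the $N$-independent limit equation is \eqref{Hartree} with interactions $V^{(m)}/(m-1)!$. (The factorial is missing from the equation printed in \cite{Gokler}.) Corollary 2 below bounds the distance to its solution, for $M\le N/2$, by
\begin{equation}\label{new}
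\frac{2M^{3/2}}{N}\big(e^{8\bar vt}-1\big),\qquad \bar v=\sum_{m=2}^M\frac{\|V^{(m)}\|}{(m-1)!}.
\end{equation}
This is smaller than \eqref{old} at every positive time.

The upper bounds are proved in two steps. Section 2 controls the number of particles outside the Hartree state. The framework is Pickl's counting method \cite{Pickl,KP}, applied to mixed states by purification as in \cite{Ana,LW}. Two further ideas make it uniform in $M$ and sharp. The excitations inside an interacting set are centered by those outside it, and the count is reweighted by an operator monotone function. Section 3 inserts the result into the first BBGKY equation to estimate the off-diagonal block of $\gamma_N^{(1)}$. That this block needs a separate estimate to reach the rate $1/N$ is familiar from \cite{CLS,MPP}. Section 4 gives the examples.

\section{Growth of the number of particles outside the Hartree state}

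We make two reductions. First, $\gamma(0)$ is the partial trace of a pure state on $\cH\otimes\cH$. Let $h$ and $W^{(m)}$ act on the first factors only. The $v_m$ are unchanged, the original solutions are partial traces of the new ones, and partial traces do not increase trace distance. So we may assume that $\gamma(t)=p=|\phi\ra\la\phi|$ and that the $N$-particle state is a symmetric unit vector $\psi$. Second, we use the interaction picture of $h$. Then $h=0$, and the $W^{(m)}$ are strongly continuous in time with constant norms. The Hartree equation becomes
\[
i\dot\phi=\sum_m h^{(m)}\phi,\qquad h^{(m)}=\tr_{[2,m]}\big(W^{(m)}(1\otimes p^{\otimes(m-1)})\big).
\]
Write $\la X\ra=\la\psi,X\psi\ra$ and
\[
q=1-p,\qquad \cN=\sum_{j=1}^Nq_j,\qquad Y=\cN+1,\qquad \nu=\la\cN\ra,\qquad \mu=\sqrt{\nu(\nu+1)} .
\]
In Sections 2 and 3, $C$ denotes universal constants.

\head{Proposition 1.} \emph{Let $L=1$ if $M\le N/2$, and $L=N/(N-M)$ if $N/2<M<N$. Then $\nu(t)\le L\sinh^2 4vt$. If $M\le N/2$, then also $\nu(t)+1\le Ce^{\kappa t}$.}

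\medskip
We need some notation and two lemmas. These hold for every symmetric unit vector $\psi$. Fix $m<N$ and put
\[
c=\frac mN,\qquad \Phi=\phi^{\otimes m},\qquad J=\sum_{i=1}^m q_i,\qquad R=\cN-J .
\]
Let $P,Q,Q_j,\Pi$ be the projections onto $J=0$, $J\ge1$, $J=j$ and $J\ge2$.

In the state $\psi$, the commuting projections $q_i$ are exchangeable random bits. Let $\pi_n$ be the probability that $\cN=n$. Given $\cN=n$, the variable $J$ is hypergeometric. Denote its law by $\theta_n$ and its expectation by $\E_n$. It has mean $cn$ and variance at most $c(1-c)n$. Moreover
\begin{equation}\label{hyp}
\theta_n(0)\le(1-c)^n,\qquad \sum_{l\ge j}\theta_n(l)\le\binom nj\prod_{i=0}^{j-1}\frac{m-i}{N-i}\le\binom nj c^j\quad(j\le m),
\end{equation}
where the second estimate is a union bound. Define the centered count
\[
D=J-\frac c{1-c}R=\frac{J-c\cN}{1-c}.
\]
An operator on the first $m$ particles commutes with $R$, so it has the same commutator with $\cN$, $J$ and $D$. We also have
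\begin{equation}\label{basic}
\la Q\ra\le\la J\ra=c\nu,\qquad \la D^2\ra\le\frac{c\nu}{1-c}.
\end{equation}

For $u\perp\phi$, let $A(u)=\sum_{i=1}^m|\phi\ra\la u|_i$ and $\hat u=A(u)^*\Phi$, so that $\|\hat u\|=\sqrt m\|u\|$. Every symmetric vector in $Q_1\cH^{\otimes m}$ has the form $\hat u$. The Cauchy--Schwarz inequality and the fact that $A(u)$ lowers $J$ by one give, for any vector $\zeta$,
\begin{equation}\label{A}
\|A(u)\zeta\|\le\|\hat u\|\,\|J^{1/2}\zeta\|,\qquad \|A(u)^*\zeta\|\le\|\hat u\|\,\|(J+1)^{1/2}\zeta\| .
\end{equation}

\head{Lemma 1.} \emph{If $c\le1/2$ and $\chi\in\Pi\cH^{\otimes m}$, then $\big|\big\la J|\chi\ra\la\Phi|\big\ra\big|\le2c\mu\|\chi\|$.}

\head{Proof of Lemma 1.} Let $\|\chi\|=1$ and decompose $\psi$ according to the value $r$ of $R$. The left side is at most
\[
\sum_r\big(\pi_r\theta_r(0)\big)^{1/2}\Big(\sum_{j\ge2}j^2\pi_{r+j}\theta_{r+j}(j)\Big)^{1/2}.
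\]
By \eqref{hyp} and Cauchy--Schwarz, the square of this is at most
\[
\Big(\sum_r c(r+1)\pi_r\Big)\sum_n\pi_n\sum_{j=2}^n\frac{j^2\binom nj c^j(1-c)^{n-j}}{c(n-j+1)} .
\]
The first factor is $c(\nu+1)$. With $l=j-1$, the innermost sum is
\[
\frac1{1-c}\sum_{l=1}^{n-1}(l+1)\binom nl c^l(1-c)^{n-l}\le4cn .
\]
The product is therefore at most $4c^2\mu^2$. \QED

For $2\le m\le M$, let $W=W^{(m)}$ act on the first $m$ particles, and put $g=qh^{(m)}\phi$. Then $Q_1W\Phi=\hat g$, and hence
\begin{equation}\label{g}
m\|g\|^2+\|\Pi W\Phi\|^2\le v_m^2 .
\end{equation}
The two evolution equations and permutation symmetry give
\begin{equation}\label{T}
\dot\nu=\sum_m\la T_m\ra,\qquad T_m=\frac ic\Big[W-\sum_{i=1}^mh^{(m)}_i,\ J\Big].
\end{equation}
Here $[\sum_ih_i^{(m)},J]=A(g)-A(g)^*$ and $[W,J]=[QWQ,J]+PWJ-JWP$. Since $Q_1WP=A(g)^*P$, the terms that create one excitation out of $\Phi$ cancel. This leaves
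\begin{equation}\label{split}
c|\la T_m\ra|\le2|\la J\Pi WP\ra|+2|\la A(g)^*Q\ra|+|\la[QWQ,J]\ra| .
\end{equation}

\head{Lemma 2.} \emph{Let $\varepsilon(x)=\min(x^{1/2},x^{-1/2})$. If $c\le1/2$, then}
\begin{align}
|\la T_m\ra|&\le8v_m\mu,\label{rough}\\
|\la T_m\ra|&\le v_m\big\la Y\big(\kappa_m+C\varepsilon(cY)\big)\big\ra.\label{fine}
\end{align}
\emph{If $1/2<c<1$, then $|\la T_m\ra|\le8v_m\sqrt{\nu/(1-c)}$.}

\head{Proof of Lemma 2.} Normalize $v_m=1$. For $c>1/2$, \eqref{basic}, \eqref{A} and \eqref{g} give
\[
c|\la T_m\ra|\le|\la[W,D]\ra|+2|\la A(g)\ra|\le4\sqrt{c\nu/(1-c)},
\]
which implies the last claim.

Now let $c\le1/2$. By Lemma 1, the first term in \eqref{split} is at most $4c\mu\|\Pi W\Phi\|$. The second is at most $2c\nu\|\hat g\|$. After replacing $J$ by $D$, the third is at most $2\|Q\psi\|\|D\psi\|\le2\sqrt2\,c\nu$. By \eqref{g}, their sum is at most $(2\sqrt5+2\sqrt2)c\mu\le8c\mu$. This proves \eqref{rough}.

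For \eqref{fine}, put $x=cY$, $z=c(R+1)$ and $\omega=x\varepsilon(x)=\min(x^{3/2},x^{1/2})$. The part of the first term of \eqref{split} with $J=2$ is, by \eqref{hyp},
\begin{align*}
4|\la Q_2WP\ra|&\le4\sum_r\sqrt{\pi_r\pi_{r+2}\theta_{r+2}(2)}\\
&\le c\kappa_m\sqrt{\frac N{N-1}}\sum_r\sqrt{(r+1)\pi_r\,(r+2)\pi_{r+2}}\le c\kappa_m\Big(1+\frac1N\Big)\la Y\ra .
\end{align*}
Since $1/N\le\varepsilon(x)$, this is at most $c\kappa_m\la Y\ra+C\la\omega\ra$. It remains to bound the rest of \eqref{split} by $C\la\omega\ra$.

Suppose that $X$ acts on the first $m$ particles with $\|X\|\le1$, that $F,G$ are real functions of $(J,R)$, and that $\rho$ is a positive function of $R$. Then
\[
2|\la FXG\ra|\le\la\rho F^2\ra+\la\rho^{-1}G^2\ra .
\]
By \eqref{A}, $A(g)^*Q=\Pi J^{1/2}XQ$ for such an $X$. Also, $[QWQ,J]=[W',D]$ with the self-adjoint operator $W'=QWQ-Q_1WQ_1=\Pi WQ+Q_1W\Pi$. The remaining terms are therefore bounded by the following four:
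\begin{align*}
2|\la J1_{J\ge3}WP\ra|&\le\la z^{-3/2}J^21_{J\ge3}\ra+\la z^{3/2}P\ra,\\
2|\la A(g)^*Q\ra|&\le\la z^{-1/2}\Pi J\ra+\la z^{1/2}Q\ra,\\
2|\la\Pi WQD\ra|&\le\la(z^{1/2}+z^{-1/2})\Pi\ra+\la\varepsilon(z)D^2\ra,\\
2|\la Q_1W\Pi D\ra|&\le\la z^{1/2}Q\ra+\la z^{-1/2}\Pi D^2\ra .
\end{align*}
Condition on $\cN=n$, which fixes $x$. Since $z\le x$, \eqref{hyp} gives
\[
\E_n[z^{3/2}P]\le x^{3/2}e^{-cn}\le C\omega,\qquad \E_n[z^{1/2}Q]\le x^{1/2}\min(1,x)=\omega .
\]
We are left with the three variables
\begin{equation}\label{three}
z^{-3/2}J^21_{J\ge3},\qquad z^{-1/2}\Pi(J+D^2),\qquad \varepsilon(z)D^2 .
\end{equation}

\emph{Case $x\le1$.} We have $x/z\le J+1$, and $|D|\le2J$ when $J\ge1$. By \eqref{hyp}, $\E_n[J^41_{J\ge l}]\le\sum_{j\ge l}j^4x^j/j!\le Cx^l$ for $l=2,3$. So the first two variables in \eqref{three} have expectation at most $Cx^{3/2}$. So does the third, because $\varepsilon(z)\le x^{1/2}$ and $\E_nD^2\le2x$.

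\emph{Case $x\ge1$.} Hoeffding's comparison theorem \cite[Theorem 4]{Hoeffding} states that the expectation of a continuous convex function of $J$ does not decrease when $J$ is replaced by a binomial variable with parameters $(n,c)$. Hence
\[
\E_nJ^4\le Cx^4,\qquad \E_nD^4\le Cx^2,\qquad \E_nz^{-3}\le Cx^{-3}.
\]
For the last bound we used that a binomial variable $R'$ with parameters $(n,1-c)$ satisfies
\[
\E\frac1{(R'+1)^3}\le\E\frac6{(R'+1)(R'+2)(R'+3)}\le\frac6{(1-c)^3(n+1)^3}.
\]
By Cauchy--Schwarz and $\varepsilon(z)\le z^{-1/2}$, each variable in \eqref{three} has expectation at most $Cx^{1/2}$. \QED

\head{Proof of Proposition 1.} By \eqref{T} and Lemma 2, $\dot\nu\le8v\sqrt{\nu(\nu+L)}$. Thus $\operatorname{arsinh}\sqrt{\nu/L}$ grows at rate at most $4v$. Since $\nu(0)=0$, the first claim follows.

Let $M\le N/2$ and $\bar\varepsilon(y)=\sum_m(v_m/v)\,\varepsilon(my/N)$. By \eqref{fine} and $v\le\kappa/2$, there is a universal $K$ such that
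\begin{equation}\label{form}
\sum_mT_m\le\kappa Y\big(1+K\bar\varepsilon(Y)\big)
\end{equation}
as quadratic forms on symmetric vectors. We absorb the term $K\bar\varepsilon$ into a weight. Define
\[
\eta(\lambda)=\min\{1,2K\bar\varepsilon(\lambda)\},\qquad
f(y)=y\exp\Big(-\int_0^\infty\frac y{y+\lambda}\,\eta(\lambda)\,\frac{d\lambda}\lambda\Big).
\]
Since $\int_0^\infty\bar\varepsilon(\lambda)\,d\lambda/\lambda=4$, we have $e^{-8K}y\le f(y)\le y$ for $y>0$. The function $f$ is analytic on $\mathbb C\setminus(-\infty,0]$, and for $\operatorname{Im}y>0$,
\[
\arg f(y)=\int_0^\infty\frac{\operatorname{Im}y}{|y+\lambda|^2}\,(1-\eta(\lambda))\,d\lambda\in[0,\pi).
\]
An analytic function on this domain that is positive on $(0,\infty)$, vanishes at $0+$ and has nonnegative imaginary part in the upper half plane can be written as
\[
f(y)=by+\int_{(0,\infty)}\frac y{y+\lambda}\,d\sigma(\lambda),
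\]
with $b\ge0$ and a positive measure $\sigma$. For this fact, and for the standard exponential form of such functions, see \cite[Theorems 6.2 and 6.10]{SSV}.

The vector $\psi_\lambda=(Y+\lambda)^{-1}\psi$ is symmetric. The resolvent identity and the computation behind \eqref{T} give
\[
\frac d{dt}\Big\la\frac Y{Y+\lambda}\Big\ra=\lambda\sum_m\la\psi_\lambda,T_m\psi_\lambda\ra .
\]
Applying \eqref{form} to $\psi$ and to each $\psi_\lambda$, we obtain
\begin{equation}\label{df}
\frac d{dt}\la f(Y)\ra\le\kappa\big\la Yf'(Y)\big(1+K\bar\varepsilon(Y)\big)\big\ra .
\end{equation}
Fix $y>0$ and let $\beta=2K\bar\varepsilon(y)$. Since $\bar\varepsilon(ys)\ge\bar\varepsilon(y)\varepsilon(s)$,
\[
\frac{yf'(y)}{f(y)}=\int_0^\infty\frac{1-\eta(ys)}{(1+s)^2}\,ds\le2\int_0^1\frac{(1-\beta\sqrt s)_+}{(1+s)^2}\,ds .
\]
The right side equals $1-(\pi/2-1)\beta$ if $\beta\le1$, and is at most $2/(3\beta^2)$ if $\beta\ge1$. In both cases it is at most $1/(1+\beta/2)$. So \eqref{df} is at most $\kappa\la f(Y)\ra$, and
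\[
\nu(t)+1\le e^{8K}\la f(Y)\ra\le e^{8K}f(1)e^{\kappa t}\le e^{8K}e^{\kappa t}.
\]
\QED

Lemma 1 also describes the reduced density matrices. Put $w=q\gamma_N^{(1)}\phi$.

\head{Corollary 1.} \emph{Let $1\le m\le N/2$ and $\Gamma=\gamma_N^{(m)}$. There is a vector $\xi=Q\xi$ with $\|\xi\|\le\sqrt2\,c\mu$ and $\|J\xi\|\le\sqrt5\,c\mu$ such that}
\begin{equation}\label{Gamma}
\Gamma=P+|\hat w\ra\la\Phi|+|\Phi\ra\la\hat w|+E,\qquad
E=Q\Gamma Q-\la Q\ra P+|\xi\ra\la\Phi|+|\Phi\ra\la\xi| .
\end{equation}
\emph{In particular, $\Delta_m\le2\sqrt m\,\|w\|+5c\mu$.}

\head{Proof of Corollary 1.} Set $\xi=Q\Gamma\Phi-\hat w$, so that \eqref{Gamma} holds. Lemma 1 gives $\|J\Pi\xi\|\le2c\mu$, and hence $\|\Pi\xi\|\le c\mu$. For $u\perp\phi$ we have $\la\hat u,\Gamma\Phi\ra=\la PA(u)\ra$ and $\la\hat u,\hat w\ra=\la A(u)\ra$. Therefore
\[
|\la\hat u,\xi\ra|=|\la QA(u)\ra|\le c\nu\|\hat u\| .
\]
As $\xi$ is symmetric, $\|Q_1\xi\|\le c\nu$. This gives both bounds on $\xi$. Finally, $\tr|E|\le2c\nu+2\|\xi\|\le5c\mu$. \QED

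\section{The first BBGKY equation and the approach to the Hartree state}

With the normalization \eqref{H}, the first equation of the hierarchy is exactly
\[
i\dot\gamma_N^{(1)}=\sum_{m=2}^M\tr_{[2,m]}[W^{(m)},\gamma_N^{(m)}].
\]
Corollary 1 closes it as an equation for $w$. For large $k$ we use instead the Fuchs--van de Graaf inequality, which gives
\begin{equation}\label{FvG}
\Delta_k\le2\big(1-\la\phi^{\otimes k},\gamma_N^{(k)}\phi^{\otimes k}\ra\big)^{1/2}\le2\sqrt{k\nu/N}\qquad(1\le k\le N).
\end{equation}
Together with Proposition 1, this already proves the upper bound in Theorem 3.

\head{Proof of Theorem 1.} Let $h^\phi=\sum_mh^{(m)}$. Differentiating $w$ gives
\[
i\dot w=h^\phi w+q\big(i\dot\gamma_N^{(1)}-[h^\phi,\gamma_N^{(1)}]\big)\phi .
\]
At a time when $w\ne0$, put $u=w/\|w\|$, $B=|\phi\ra\la u|$ and $A=A(u)$. Then
\begin{equation}\label{dw}
\frac d{dt}\|w\|=\sum_m\operatorname{Im}\Big\{\frac1m\tr\big([A,W^{(m)}]\gamma_N^{(m)}\big)-\tr\big([B,h^{(m)}]\gamma_N^{(1)}\big)\Big\}.
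\end{equation}
Fix $m$ and write $X=[A,W]$. Insert \eqref{Gamma} for $\gamma_N^{(m)}$ and the expansion
\[
\gamma_N^{(1)}=p+|w\ra\la\phi|+|\phi\ra\la w|+\big(q\gamma_N^{(1)}q-\tfrac\nu Np\big).
\]

The leading terms $P$ and $p$ each contribute $\la u,g\ra$, and these contributions cancel.

Among the terms linear in $w$, the quantities
\begin{align*}
\la\Phi,X\hat w\ra&=\|w\|\big(\la\hat u,W\hat u\ra-m\la\Phi,W\Phi\ra\big),\\
\la\phi,[B,h^{(m)}]w\ra&=\|w\|\big(\la u,h^{(m)}u\ra-\la\phi,h^{(m)}\phi\ra\big)
\end{align*}
are real, and $\la w,[B,h^{(m)}]\phi\ra=0$. Since $\|A^*\hat u\|=\sqrt{2m(m-1)}$, the only remaining one satisfies
\[
\frac1m|\la\hat w,X\Phi\ra|=\frac{\|w\|}m|\la A^*\hat u,W\Phi\ra|\le\frac{\kappa_mv_m}2\|w\| .
\]

For the remainder $E$, \eqref{A} gives
\[
|\la\zeta,X\zeta'\ra|\le v_m\sqrt m\big(\|(J+1)^{1/2}\zeta\|\|\zeta'\|+\|\zeta\|\|J^{1/2}\zeta'\|\big).
\]
In units of $v_m\sqrt m$, the four terms of $E$ contribute at most $(1+\sqrt2)c\nu$, $c\nu$, $2\|J\xi\|$ and $\sqrt2\|J\xi\|$. Their sum is at most $(2+\sqrt2)(1+\sqrt5)c\mu\le12c\mu$. Hence $m^{-1}|\tr XE|\le12v_m\sqrt m\,\mu/N$.

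For the one-particle remainder, use $p[B,h^{(m)}]p=\la u,g\ra p$ and $q[B,h^{(m)}]q=-|g\ra\la u|$. By \eqref{g}, it contributes at most $2\|g\|\nu/N\le v_m\sqrt m\,\mu/N$.

Summing over $m$ in \eqref{dw} and using $w(0)=0$, we find
\begin{equation}\label{w}
\frac d{dt}\|w\|\le\frac\kappa2\|w\|+\frac{13v\Lambda}N\mu,\qquad
\|w(t)\|\le\frac{13v\Lambda}N\int_0^te^{\kappa(t-s)/2}\mu(s)\,ds .
\end{equation}

By Proposition 1, $\mu\le\frac12\sinh8vt\le\frac14e^{8vt}$. Since $\kappa/2\le\sqrt2\,v$,
\[
\|w(t)\|\le\frac{13\Lambda}{4(8-\sqrt2)N}\big(e^{8vt}-1\big)\le\frac\Lambda{2N}\big(e^{8vt}-1\big).
\]
For $k\le N/2$, Corollary 1 and $\mu\le\frac12(e^{8vt}-1)$ now give the first bound in \eqref{main}. For $k>N/2$, it follows from \eqref{FvG}, because $2\sqrt{k/N}\le3k/N$.

If $\kappa t\le1$, the second bound follows from the first, because $8v\le4\kappa$. If $\kappa t\ge1$, insert $\mu\le Ce^{\kappa t}$ into \eqref{w} to get $\|w\|\le C\Lambda e^{\kappa t}/N$. Then apply Corollary 1 for $k\le N/2$, and the bound $\Delta_k\le2$ for $k>N/2$. \QED

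\head{Corollary 2.} \emph{Let the couplings in $H_N$ be $N^{1-m}V^{(m)}_S$, with $M\le N/2$. Let $\bar\gamma$ solve \eqref{Hartree} with interactions $\bar W^{(m)}=V^{(m)}/(m-1)!$ and $\bar\gamma(0)=\gamma(0)$. Then $\tr|\gamma_N^{(1)}(t)-\bar\gamma(t)|$ is at most \eqref{new}.}

\head{Proof of Corollary 2.} The Hamiltonian is \eqref{H} with $W^{(m)}=\bar W^{(m)}\prod_{i=1}^{m-1}(1-i/N)$. Thus $v\le\bar v$ and
\[
\|W^{(m)}-\bar W^{(m)}\|\le\frac{m^2}{2N}\|\bar W^{(m)}\| .
\]
We need to compare $\gamma$ with $\bar\gamma$, and may take both to be pure.

Keep the $W^{(m)}$ fixed and evolve $N'\ge2M$ particles with them. Let $\bar\nu$ be the expected number of particles outside $\bar\gamma$. Its derivative is \eqref{T} for $\bar W$, plus the terms $c^{-1}\la i[W^{(m)}-\bar W^{(m)},D]\ra$ with $c=m/N'$. By \eqref{rough} and \eqref{basic},
\[
\frac d{dt}\sqrt{\bar\nu/N'}\le4\bar v\sqrt{(\bar\nu+1)/N'}+\frac{\bar vM^{3/2}}{\sqrt2\,N}.
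\]
By Theorem 1, $2\sqrt{\bar\nu/N'}\to\tr|\gamma-\bar\gamma|$ as $N'\to\infty$. Integrating and taking this limit gives
\[
\tr|\gamma-\bar\gamma|\le\frac{M^{3/2}}{2\sqrt2\,N}(e^{4\bar vt}-1)\le\frac{M^{3/2}}{4N}(e^{8\bar vt}-1).
\]
Add \eqref{main} with $k=1$ and use $3+\sqrt M+M^{3/2}/4\le2M^{3/2}$. \QED

\section{Interactions that attain the bounds}

In the first example, pair creation in one mode produces the exponent $\kappa$. The created particles then displace a second mode, which produces the factor $\Lambda$.

\head{Proof of Theorem 2.} Let $e_0,e_1,e_2$ be an orthonormal basis of $\mathbb C^3$, and take $h=0$ and $\phi(0)=e_0$. Let $|0\ra,|1\ra,|11\ra,|12\ra$ be the normalized symmetric $m$-particle occupation states, where the labels list the particles that are not in $e_0$. Define
\[
W^{(m)}=iv_m\big(|11\ra\la0|+|12\ra\la1|\big)+\text{h.c.}
\]
This is a sum of two orthogonal $2\times2$ blocks, so its norm is $v_m$. The mean field of $e_0$ vanishes, so $\phi(t)=e_0$. In this proof, implicit constants may depend on $M$, $k$, the $v_m$ and a bound on $t$.

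Identify the symmetric space with the span of the occupation states $|n_1,n_2\ra$, $n_1+n_2\le N$, in $\ell^2(\mathbb N_0^2)$, and extend $H_N$ by zero. The operator $H_N$ changes $\cN$ by at most two. By \eqref{hyp}, between sectors $\cN=n$ and $\cN=n'<n$, the term $|11\ra\la0|$ contributes a block of norm at most $v_mn$. The term $|12\ra\la1|$ contributes at most $v_mn\sqrt{cn'}\le v_mn\sqrt m$. It follows that $\frac d{dt}\la Y^4\ra=O(\la Y^4\ra)$, and so $\la Y^4\ra=O(1)$. In particular,
\begin{equation}\label{small}
\la1_{J\ge j}\ra=O(N^{-j})\qquad(j\le3).
\end{equation}

On a fixed occupation state, the contribution of $|12\ra\la1|$ and its adjoint tends to zero. The term $|11\ra\la0|$ connects $|n_1,n_2\ra$ to $|n_1+2,n_2\ra$, with an amplitude tending to
\[
iv_m\frac Nm\Big(\binom{n_1+2}2\frac{m(m-1)}{N^2}\Big)^{1/2}=\frac{i\kappa_mv_m}4\sqrt{(n_1+1)(n_1+2)} .
\]
So on finite combinations of occupation states, $H_N$ converges to $H_\infty=\frac{i\kappa}4(a^{*2}-a^2)$, where $a$ annihilates the mode $e_1$. These combinations are analytic vectors, and hence a core, for $H_\infty$. Convergence on a common core implies strong convergence of the unitary groups \cite[Theorems VIII.21 and VIII.25]{ReedSimon}. Under $H_\infty$ we have $\dot a=\frac\kappa2a^*$. With the moment bound, this yields
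\begin{equation}\label{lim}
\lim_{N\to\infty}\nu(t)=\lim_{N\to\infty}\la a^*a\ra=\sinh^2(\kappa t/2).
\end{equation}

Let $F(t)=\la e_2,\gamma_N^{(1)}e_0\ra$ and $A=A(e_2)$. Then $\dot F=\sum_mm^{-1}\la i[W^{(m)},A]\ra$. Since $A|11\ra=A|1\ra=A|0\ra=0$ and $A|12\ra=\sqrt{m-1}\,|1\ra$,
\[
i[W^{(m)},A]=v_m\sqrt{m-1}\,|1\ra\la1|+iW^{(m)}A .
\]
The nonzero blocks $Q_jW^{(m)}AQ_l$ have $(j,l)\in\{(2,1),(0,3),(2,2),(1,3)\}$. By \eqref{small}, their expectations are $O(N^{-3/2})$. Also by \eqref{small}, the expectation of $|1\ra\la1|$ is $\frac mN\la a^*a\ra+O(N^{-2})$. Dominated convergence now gives
\[
\lim_{N\to\infty}NF(t)=\sum_mv_m\sqrt{m-1}\int_0^t\sinh^2\frac{\kappa s}2\,ds\ge\frac\Lambda8(\sinh\kappa t-\kappa t),
\]
where we used $\sqrt{m-1}\ge\sqrt{m/2}$ and $\kappa\le\sqrt8\,v$.

Finally, use the notation of Section 2 with $m=k$. Test $\gamma_N^{(k)}-P$ against the two operators $Q-P$ and $k^{-1/2}(PA+A^*P)$, which have norm one. By \eqref{small},
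\[
\Delta_k\ge\frac{2k\nu}N-O(N^{-2}),\qquad \Delta_k\ge2\sqrt k\operatorname{Re}F-O(N^{-3/2}).
\]
Average these inequalities with weights $3/7$ and $4/7$. The claim follows from \eqref{lim} and $2\sinh^2(\kappa t/2)\ge\sinh\kappa t-\kappa t$. \QED

In the second example, the interaction rotates the state into a superposition of two condensates.

\head{Proof of Theorem 3.} The upper bound was proved after \eqref{FvG}. For the converse, let $M=N-s$ and $h=0$. Choose unit vectors $\phi_0,\phi_1\in\mathbb C^2$ with $\la\phi_0,\phi_1\ra=\alpha=\sqrt{s/(s+1)}$. Start from $\phi_0^{\otimes N}$ and take
\[
W^{(M)}=\frac v{1+\alpha^M}\big(|\phi_1^{\otimes M}\ra\la\phi_0^{\otimes M}|+\text{h.c.}\big),
\]
which has norm $v$.

Let $\zeta_S$ be the product vector with $\phi_1$ on a set $S$ of size $M$ and $\phi_0$ elsewhere. Then $\la\phi_1^{\otimes N},\zeta_S\ra=\alpha^s$, with the convention $0^0=1$. If $S$ and $S'$ have disjoint complements, then $\la\zeta_S,\zeta_{S'}\ra=\alpha^{2s}$. The proportion of such pairs tends to one. So the average of $\zeta_S$ over $S$ is $\alpha^s\phi_1^{\otimes N}+o(1)$ in norm. With $\lambda=v\alpha^s$, this and the same argument with $\phi_0,\phi_1$ exchanged give
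\[
H_N\phi_0^{\otimes N}=\lambda\phi_1^{\otimes N}+o(1),\qquad H_N\phi_1^{\otimes N}=\lambda\phi_0^{\otimes N}+o(1).
\]
Duhamel's formula yields
\[
\psi(t)=\cos(\lambda t)\,\phi_0^{\otimes N}-i\sin(\lambda t)\,\phi_1^{\otimes N}+o(1).
\]
On the other hand, \eqref{g} gives $\|\dot\gamma\|=\|g\|\le v/\sqrt M$, so $\gamma(t)\to|\phi_0\ra\la\phi_0|$. Therefore
\[
\lim_{N\to\infty}\Delta_k(t)=2\sin^2(\lambda t)\sqrt{1-\alpha^{2k}} .
\]
Bernoulli's inequality gives $1-\alpha^{2k}\ge k/(k+s)$. Since $e^{-1/2}\le\lambda/v\le1$, we have $\sin^2(\lambda/v)\ge1/4$, and the claim follows. \QED

\end{document}
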